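\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,times}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cn}{\mathbb{C}^n}
\newcommand{\un}{\mathfrak{u}(n)}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}
\title[Dispersive Flow and Moving Frames]
{A contraction argument for a fourth-order dispersive flow into K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chihara and Onodera on the local existence and uniqueness of a fourth-order dispersive flow from the real line into a compact K\"ahler manifold. A unitary frame along the curve and the components of the tangent vector are treated as independent unknowns. They satisfy an ordinary differential equation coupled to a semilinear dispersive equation, and one contraction argument solves this system. No regularization, compactness argument or higher order energy estimate is needed. The proof also saves one derivative, both in the assumption on the data and in the norm which controls the existence time.
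\end{abstract}
\maketitle

\section{Introduction}
\label{section:introduction}

Throughout, $(N,J,g)$ is a compact K\"ahler manifold of complex dimension $n$, and $a\ne0$, $b$, $c$ are real numbers. We look for a moving curve $u(t,\cdot):\R\to N$ which satisfies
\begin{align}
& u_t=aJ(u)\nabla_x^3u_x+\{1+bg_u(u_x,u_x)\}J(u)\nabla_xu_x
      +cg_u(\nabla_xu_x,u_x)J(u)u_x,
\label{eq:pde}\\
& u(0,x)=u_0(x),
\label{eq:data}
\end{align}
where $\nabla$ stands for Levi-Civita covariant differentiation along $u$.

For $N=\mathbb{S}^2$, equations of this type occur as models of Heisenberg spin chains (\cite{PDL}) and of vortex filaments (\cite{fukumoto}). Two features make the problem difficult. The principal part depends on the unknown map, and the lower order terms lose derivatives in the usual energy estimates.

Chihara and Onodera (\cite{CO}) solved \eqref{eq:pde}-\eqref{eq:data} locally in time, and theirs is the only proof we know for a general target. They regularize the equation twice, derive uniform energy estimates for a gauge transform of the highest derivative, and pass to the limits by compactness. Uniqueness requires a second gauge transform, adapted to the difference of two embedded solutions, and continuity in time is recovered afterwards.

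Another approach to such flows is to express $u_x$ in a frame which is parallel in $x$. It originates with Hasimoto (\cite{hasimoto}), and was developed for Schr\"odinger maps in \cite{koiso}, \cite{CSU} and \cite{RRS}. When $N$ is a surface of constant curvature, the components of $u_x$ satisfy a closed equation. See \cite{NSVZ} for the reconstruction of a Schr\"odinger map from these components, and \cite{segata}, \cite{HJ} and \cite{HIT} for the scalar fourth-order equations which arise in this way. Onodera carried out the transformation for fourth-order flows into Riemann surfaces (\cite{onodera1}), and for a variant of \eqref{eq:pde} with a general compact K\"ahler target (\cite{onodera2}). In \cite{onodera3} he proved well-posedness for a class of nonlocal systems modeled on the transformed equations, using the gauge transform of \cite{CO}. As he points out there, this does not settle the geometric problem: the inverse transformation is not constructed, and the curves are required to have a fixed end point at infinity.

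Our aim is to turn the moving frame into a complete and elementary proof for every compact K\"ahler target, with no condition on the ends of the curve.

We first fix the function spaces. A map $u:\R\to N$ belongs to $H^{k+1}(\R;TN)$ if it is locally of class $H^{k+1}$ and
$$
\norm{u_x}_{H^k}^2=\sum_{l=0}^k\int_{\R}g_u(\nabla_x^lu_x,\nabla_x^lu_x)\,dx<\infty.
$$
To speak of continuity in time, we embed $N$ isometrically in a Euclidean space. For a compact interval $I$, we write $u\in C\bigl(I;H^{k+1}(\R;TN)\bigr)$ if $u$ is continuous on $I\times\R$ and $\nabla_x^lu_x\in C(I;L^2)$ for $l\leqslant k$. The last condition is equivalent to $u_x\in C(I;H^k)$ in the Euclidean sense. This standard fact follows by induction from the Sobolev inequality, since $\nabla_x^lu_x-\partial_x^{l+1}u$ is a sum of products of $u_x,\dotsc,\partial_x^lu$, of total order $l+1$, whose coefficients are smooth functions of $u$.

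We prove the following.

\begin{theorem}
\label{theorem:main}
Let $k\geqslant5$ be an integer and let $u_0\in H^{k+1}(\R;TN)$. Then \eqref{eq:pde}-\eqref{eq:data} has exactly one solution in $C\bigl([-T,T];H^{k+1}(\R;TN)\bigr)$, where $T>0$ is determined by $N$, $a$, $b$, $c$ and an upper bound for $\norm{u_{0x}}_{H^3}$.
\end{theorem}

This contains \cite[Theorem~1]{CO}, in which $k\geqslant6$ and $T$ depends on $\norm{u_{0x}}_{H^4}$. It also gives uniqueness in the class used in the proof there, that is, among continuous solutions with $u_x\in L^\infty(I;H^6)$. Indeed, such a solution has $u_{xt}\in L^\infty(I;H^2)$ by the equation, and hence $u_x\in C(I;H^5)$ by interpolation.

The idea is as follows. Write $u_x=eq$, where $e$ is a unitary frame parallel in $x$ and $q$ is $\Cn$-valued. The equation for $q$ is a constant coefficient dispersive equation with a matrix potential. It is not closed, because the potential involves the curvature of $N$ in the frame $e$. One might try to recover $e$ from $q$ by integrating in $x$, but this is hard to control on the whole line when $q$ is not integrable. Instead we recover $e$ by integrating in $t$, and we drop the relations $u_x=eq$ and $\nabla_xe=0$. The resulting system is solved by contraction with $q$ in $H^3$. Higher regularity, together with continuity in time, then follows from translation invariance. Finally, the errors in the two discarded relations satisfy a linear homogeneous ordinary differential equation, so they vanish.

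The analytic ingredients are known, although we prove all the estimates we use. The combination of a local smoothing norm and a maximal function norm in a contraction argument is due to Kenig, Ponce and Vega (\cite{KPV}); see \cite{HIT} for fourth-order equations. Deducing smoothing from a resolvent bound goes back to Kato (\cite{kato}). Deducing regularity from a symmetry and the inverse function theorem is Angenent's parameter trick (\cite{angenent}). Dropping constraints and then showing that they propagate is a familiar device for the Einstein and Yang--Mills equations. What we add is the coupled system for $(e,q)$ and a choice of norms in which it closes.

Section~\ref{section:linear} contains the linear estimate. In Section~\ref{section:system} we derive the system for $(e,q)$ and solve it. Sections~\ref{section:existence} and \ref{section:uniqueness} deduce existence and uniqueness, respectively.

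\section{A Linear Problem with a Potential}
\label{section:linear}

This section provides the estimate needed for an equation of the form
$$
q_t=iLq+M(t,x)q,\qquad L=a\partial_x^4+\partial_x^2,\quad i=\sqrt{-1},
$$
where $q$ is $\Cn$-valued and $M(t,x)$ is a real-linear map of $\Cn$. Put
$$
S(t)=e^{itL},\qquad DF(t)=\int_0^tS(t-s)F(s)\,ds.
$$
From now on $0<T\leqslant1$, and $I$ is $[-T,T]$ or one of its halves $[0,T]$, $[-T,0]$. Constants never depend on $T$. We write $\norm{\cdot}_2$ and $\norm{\cdot}_\infty$ for the norms of $L^2(I\times\R)$ and $L^\infty(I\times\R)$. In a mixed norm such as that of $L^\infty_xL^2_t$, the norm in $t\in I$ is taken first. H\"older's inequality gives
\begin{equation}
\norm{fh}_2\leqslant\norm{f}_{L^2_xL^\infty_t}\norm{h}_{L^\infty_xL^2_t},
\qquad
\norm{fh}_{L^1_xL^2_t}\leqslant\norm{f}_{L^2_xL^\infty_t}\norm{h}_2.
\label{eq:holder}
\end{equation}
Let $\sQ\subset C(I;H^3)$ and $\sM\subset L^\infty(I\times\R)$ be the Banach spaces with the norms
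\begin{align*}
\norm{q}_{\sQ}&=\norm{q}_{C(I;H^3)}+\norm{q_{xxxx}}_{L^\infty_xL^2_t}+\norm{q}_{L^2_xL^\infty_t},\\
\norm{M}_{\sM}&=\norm{M}_\infty+\norm{M_x}_2+\norm{M_{xx}}_2.
\end{align*}
By the Sobolev inequality, $\norm{q}_{\sQ}$ controls $\norm{q}_\infty$, $\norm{q_x}_\infty$ and $\norm{q_{xx}}_\infty$.

\begin{proposition}
\label{theorem:linear}
For $q_0\in H^3$, $M\in\sM$ and $q\in\sQ$,
$$
\norm{S(t)q_0}_{\sQ}\leqslant C\norm{q_0}_{H^3},
\qquad
\norm{D(Mq)}_{\sQ}\leqslant CT^{1/8}\norm{M}_{\sM}\norm{q}_{\sQ}.
$$
\end{proposition}

We need two lemmas. The first is a local smoothing estimate. It gains fewer derivatives than is possible, and in return contains a power of $T$, which allows for large data. Note that $DF$ makes sense for $F\in L^1_xL^2_t\subset L^1(I;H^{-1})$.

\begin{lemma}
\label{theorem:smoothing}
If $v=S(t)f+\partial_xDF+DG$, then
$$
\norm{v}_{C(I;L^2)}+\norm{v_x}_{L^\infty_xL^2_t}
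\leqslant C\bigl(\norm{f}_{L^2}+T^{1/8}\norm{F}_{L^1_xL^2_t}+T^{1/2}\norm{G}_2\bigr).
$$
\end{lemma}

\begin{proof}
Complex conjugation reverses time, so we may take $I=[0,T]$. By density we may assume that $f$ is a Schwartz function and $F,G\in C_0^\infty((0,T)\times\R)$.

We begin with $w=DF$, regarded as a function on $\R^2$. It vanishes for $t\leqslant0$ and is a free solution for $t\geqslant T$, so $e^{-t/T}w$ is a Schwartz function. Let $\tilde w(\tau,x)$ and $\tilde F(\tau,x)$ be the Fourier transforms in $t$ of $e^{-t/T}w$ and $e^{-t/T}F$. From $w_t=iLw+F$ we get
$$
(L-\lambda)\tilde w=i\tilde F,\qquad \lambda=\tau-i/T.
$$
Since $\lambda$ is not real, the symbol of $L-\lambda$ factors as
$$
a\xi^4-\xi^2-\lambda=a(\xi^2+\alpha^2)(\xi^2+\beta^2),
\qquad \operatorname{Re}\alpha>0,\quad\operatorname{Re}\beta>0,
$$
where $-\alpha^2$ and $-\beta^2$ are the non-real numbers $(1\pm\sqrt{1+4a\lambda})/(2a)$. As $\lvert\operatorname{Im}\lambda\rvert\geqslant1$, we have $|1+4a\lambda|\geqslant4|a|$, and so $|1+4a\lambda|$ is comparable to $|\lambda|$. Thus
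$$
|\alpha|+|\beta|\leqslant C|\lambda|^{1/4},\qquad
|\alpha^2-\beta^2|\geqslant C^{-1}|\lambda|^{1/2}.
$$
The Fourier transform of $e^{-\alpha|x|}$ is $2\alpha/(\xi^2+\alpha^2)$. By partial fractions, $\xi^2/(a\xi^4-\xi^2-\lambda)$ is therefore the Fourier transform of
$$
\frac{\alpha e^{-\alpha|x|}-\beta e^{-\beta|x|}}{2a(\alpha^2-\beta^2)},
$$
a function bounded by $C|\lambda|^{-1/4}\leqslant CT^{1/4}$. Hence
$$
|\tilde w_{xx}(\tau,x)|\leqslant CT^{1/4}\int_{\R}|\tilde F(\tau,y)|\,dy.
$$
Take the $L^2$ norm in $\tau$, and use Minkowski's inequality and Plancherel's theorem. Since $e^{-1}\leqslant e^{-t/T}\leqslant1$ on $I$, we obtain
\begin{equation}
\norm{w_{xx}}_{L^\infty_xL^2_t}\leqslant CT^{1/4}\norm{F}_{L^1_xL^2_t}.
\label{eq:double}
\end{equation}

The remaining bounds follow from \eqref{eq:double}. Let $(\cdot,\cdot)$ be the inner product of $L^2(\R)$. Since $iL$ is skew-adjoint, for $t\in I$ we have
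\begin{equation}
\norm{w_x(t)}_{L^2}^2=-2\operatorname{Re}\int_0^t(F,w_{xx})\,ds
\leqslant CT^{1/4}\norm{F}_{L^1_xL^2_t}^2.
\label{eq:single}
\end{equation}
The estimates \eqref{eq:double} and \eqref{eq:single} take care of $\partial_xDF$. Next, by \eqref{eq:single},
$$
\left|\int_0^T\bigl(\partial_xS(t)f,F(t)\bigr)\,dt\right|
=\bigl|\bigl(S(T)f,w_x(T)\bigr)\bigr|
\leqslant C\norm{f}_{L^2}\norm{F}_{L^1_xL^2_t}
$$
for every test function $F$. By duality, $\norm{\partial_xS(t)f}_{L^\infty_xL^2_t}\leqslant C\norm{f}_{L^2}$. Since $S(t)$ is unitary, this takes care of $S(t)f$. Finally, apply the bounds for $S(t)f$ with $f=S(-s)G(s)$ and integrate in $s$. By Minkowski's inequality, the contribution of $DG$ is at most $C\int_0^T\norm{G(s)}_{L^2}\,ds\leqslant CT^{1/2}\norm{G}_2$.
\end{proof}

The second lemma is a crude maximal function estimate, obtained in the usual way from the Sobolev inequality in time.

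\begin{lemma}
\label{theorem:maximal}
If $v=S(t)f+DG$ belongs to $C(I;H^3)$, then
$$
\norm{v}_{L^2_xL^\infty_t}\leqslant C\bigl(\norm{v}_{C(I;H^3)}+\norm{G}_2\bigr).
$$
\end{lemma}

\begin{proof}
Extend $G$ by zero. Then $v$ is defined for all $t$ and is a free solution outside $I$, so the supremum of $\norm{v(t)}_{H^3}$ is unchanged. Fix $\chi\in C_0^\infty(\R)$ equal to one on $[-1,1]$. The function $w=\chi(t)v$ satisfies $(\partial_t-iL)w=\chi'v+G$. Since
$$
(1+|\tau|)^{3/4}\leqslant C\bigl\{(1+|\xi|)^3+|\tau-a\xi^4+\xi^2|\bigr\},
$$
the embedding $H^{3/4}(\R)\subset L^\infty(\R)$ in $t$ and Plancherel's theorem give
\[
\norm{v}_{L^2_xL^\infty_t}
\leqslant C\norm{w}_{L^2(\R_x;H^{3/4}(\R_t))}
\leqslant C\bigl(\norm{w}_{L^2(\R_t;H^3)}+\norm{\chi'v+G}_{L^2(\R^2)}\bigr).
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{theorem:linear}]
The first estimate follows from Lemma~\ref{theorem:smoothing} with $f=\partial_x^3q_0$, and Lemma~\ref{theorem:maximal}. For the second, put $v=D(Mq)$ and write
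$$
(Mq)_{xxx}=F_x+G,\qquad F=M_{xx}q,\qquad G=2M_{xx}q_x+3M_xq_{xx}+Mq_{xxx}.
$$
By \eqref{eq:holder} and the definitions of the norms,
$$
\norm{F}_{L^1_xL^2_t}+\norm{G}_2+T^{-1/2}\norm{Mq}_2\leqslant C\norm{M}_{\sM}\norm{q}_{\sQ}.
$$
Lemma~\ref{theorem:smoothing}, applied to $v$ and to $v_{xxx}=\partial_xDF+DG$, bounds $\norm{v}_{C(I;H^3)}$ and $\norm{v_{xxxx}}_{L^\infty_xL^2_t}$ by $CT^{1/8}\norm{M}_{\sM}\norm{q}_{\sQ}$. Lemma~\ref{theorem:maximal}, with the forcing term $Mq$, then gives the same bound for $\norm{v}_{L^2_xL^\infty_t}$.
\end{proof}

\section{A Semilinear System for Moving Frames}
\label{section:system}

In this section we derive the system which replaces \eqref{eq:pde}, and solve it. Equip $\Cn=\R^{2n}$ with its real inner product $\langle\cdot,\cdot\rangle$, and let $\un$ be the space of skew-Hermitian matrices. A unitary frame at $y\in N$ is a linear isometry $e:\Cn\to T_yN$ such that $e(i\zeta)=Je\zeta$. These frames form a compact manifold $P$ with a projection $\pi:P\to N$.

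Let $e(s)$ be a curve in $P$ and let $u=\pi(e)$. Since $g$ and $J$ are parallel, $e^{-1}\nabla_se$ belongs to $\un$. The map
$$
T_eP\ni e_s\longmapsto(e^{-1}u_s,\,e^{-1}\nabla_se)\in\Cn\times\un
$$
is linear and injective, and hence bijective by a count of dimensions. Its inverse $X(e)$ depends smoothly on $e$. Thus
\begin{equation}
e_s=X(e)(\zeta,B)
\quad\Longleftrightarrow\quad
u_s=e\zeta\ \text{ and }\ \nabla_se=eB.
\label{eq:X}
\end{equation}
Let $R$ be the curvature tensor of $N$. Again because $g$ and $J$ are parallel,
$$
\Omega(e)(\zeta,\eta)=e^{-1}R(e\zeta,e\eta)e
$$
defines a real-bilinear map $\Omega(e):\Cn\times\Cn\to\un$.

We call a map of $(t,x)$ \emph{regular} if it is $C^1$ and has a continuous mixed second derivative. Let $e:I\times\R\to P$ be regular, and write
$$
e_t=X(e)(p,A),\qquad e_x=X(e)(r,B).
$$
In the frame $e$, the identities $\nabla_tu_x=\nabla_xu_t$ and $(\nabla_x\nabla_t-\nabla_t\nabla_x)e=R(u_x,u_t)e$ read
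\begin{equation}
r_t+Ar=p_x+Bp,\qquad A_x-B_t+[B,A]=\Omega(e)(r,p).
\label{eq:structure}
\end{equation}

Suppose for the moment that $B=0$, and write $q$ for $r$. Then $\nabla_x^lu_x=e\,\partial_x^lq$, so $u$ solves \eqref{eq:pde} if and only if
\begin{equation}
p=i\bigl\{aq_{xxx}+(1+b|q|^2)q_x+c\langle q_x,q\rangle q\bigr\}.
\label{eq:p}
\end{equation}
If moreover $A\to0$ as $x\to-\infty$, then \eqref{eq:structure} gives
\begin{equation}
A(t,x)=\int_{-\infty}^x\Omega(e)(q,p)(t,y)\,dy,
\label{eq:A}
\end{equation}
and the pair $(e,q)$ satisfies
\begin{equation}
e_t=X(e)(p,A),\qquad q_t=p_x-Aq.
\label{eq:system}
\end{equation}

We now regard \eqref{eq:system} as a system for two unrelated unknowns $e$ and $q$, with $p$ and $A$ \emph{defined} by \eqref{eq:p} and \eqref{eq:A}. To work in a linear space, embed $P$ smoothly in some $\R^d$. Extend $X$ and $\Omega$ to smooth compactly supported functions on $\R^d$, with values in the linear maps $\Cn\times\un\to\R^d$ and in the bilinear maps $\Cn\times\Cn\to\un$, respectively. Differentiating \eqref{eq:p}, we find $p_x=iLq+Kq$, where
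$$
K\zeta=ib\langle q,\zeta\rangle q_{xx}+i(2b+c)\langle q_x,\zeta\rangle q_x
+ic\bigl(\langle q_{xx},q\rangle+|q_x|^2\bigr)\zeta.
$$
The integral form of \eqref{eq:system} for $z=(e,q)$, with the data $(e_0,q_0)$, is therefore
\begin{equation}
z=z_0+\Psi(z),
\label{eq:fixed}
\end{equation}
where
$$
z_0=\bigl(e_0,S(t)q_0\bigr),\qquad
\Psi(z)=\left(\int_0^tX(e)(p,A)\,ds,\ D\bigl((K-A)q\bigr)\right).
$$
Let $\sE$ be the Banach space of functions on $I\times\R$ with the norm $\norm{e}_{\sE}=\norm{e}_\infty+\norm{e_x}_\infty$. We solve \eqref{eq:fixed} in the real Banach space $\sZ=\sE\times\sQ$.

\begin{lemma}
\label{theorem:system}
Let $k\geqslant5$ and $q_0\in H^k$. Suppose that $e_0:\R\to\R^d$ is bounded together with its derivatives up to order $k-1$. There is $T>0$, depending only on an upper bound for $\norm{e_0}_{W^{1,\infty}}+\norm{q_0}_{H^3}$, such that \eqref{eq:fixed} has a solution $(e,q)\in\sZ$ on $I=[-T,T]$ with
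$$
q\in C(I;H^k),\qquad e_{xx}\in L^\infty(I\times\R).
$$
\end{lemma}

All the nonlinear estimates needed for this are in the next lemma.

\begin{lemma}
\label{theorem:psi}
The map $\Psi:\sZ\to\sZ$ is of class $C^\infty$. For each $\rho>0$ there is a constant $C_\rho$ such that
$$
\norm{\Psi(z)}_{\sZ}+\norm{\Psi'(z)}_{\sZ\to\sZ}\leqslant C_\rho T^{1/8}
\qquad\text{if}\quad\norm{z}_{\sZ}\leqslant\rho.
$$
\end{lemma}

\begin{proof}
Let $\sP$ be the Banach space with the norm $\norm{p}_{\sP}=\norm{p}_{L^\infty(I;L^2)}+\norm{p_x}_{L^\infty_xL^2_t}$. We go through the operations of which $\Psi$ is composed. Products below are products of real components.

(i) For $\psi\in C_0^\infty(\R^d)$, the map $e\mapsto\psi(e)$ is smooth from $\sE$ to $\sE$, and it is bounded on balls together with its derivatives. Indeed, $\sE$ is a Banach algebra, and $\norm{\psi(e)}_{\sE}\leqslant C_\psi(1+\norm{e}_{\sE})$. Applying this bound to $\psi''$ in Taylor's formula, we see that the map is differentiable, with the derivative $h\mapsto\psi'(e)h$. The same argument applies to $\psi'$, and so on. This covers $X(e)$ and $\Omega(e)$.

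(ii) The map $q\mapsto p$ is the sum of a bounded linear map and a bounded cubic map from $\sQ$ to $\sP$. For the term $q_{xxx}$ this is the definition of the norms. The other terms are bounded in $C(I;H^2)\subset\sP$.

(iii) The map $q\mapsto K$ is a bounded quadratic map from $\sQ$ to $\sM$. The entries of $K$ are combinations of the bounded functions $qq_{xx}$ and $q_xq_x$. Every term of $K_x$ and $K_{xx}$ is a bounded function times a function in $C(I;L^2)$, except for $qq_{xxxx}$. This last term is estimated in $L^2(I\times\R)$ by \eqref{eq:holder}.

(iv) The map $(\omega,q,p)\mapsto\int_{-\infty}^x\omega qp\,dy$ is bounded and trilinear from $\sE\times\sQ\times\sP$ to $\sM$. The integral is bounded by the Schwarz inequality. Its first two derivatives in $x$ are
$$
\omega qp\qquad\text{and}\qquad(\omega_xq+\omega q_x)p+\omega qp_x.
$$
The last term is estimated in $L^2(I\times\R)$ by \eqref{eq:holder}, and the others are bounded functions times $p$.

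(v) The map $(\omega,f)\mapsto\int_0^t\omega f\,ds$ is bilinear, with norm at most $CT^{1/2}$, from $\sE\times\sP$ to $\sE$ and from $\sE\times\sM$ to $\sE$. Indeed, the Schwarz inequality in $t$ gives
$$
\Bigl\lVert\int_0^t\omega f\,ds\Bigr\rVert_{\sE}
\leqslant T^{1/2}\norm{\omega}_{\sE}\bigl(\norm{f}_{L^\infty_xL^2_t}+\norm{f_x}_{L^\infty_xL^2_t}\bigr).
$$
The last factor is controlled by $\norm{f}_{\sP}$, and also by $\norm{f}_{\sM}$. To see this, apply the elementary inequality
$$
\norm{h(\cdot,x)}_{L^2(I)}\leqslant
\int_x^{x+1}\bigl\{\norm{h(\cdot,y)}_{L^2(I)}+\norm{h_y(\cdot,y)}_{L^2(I)}\bigr\}\,dy
$$
to $h=f$ in the first case, and to $h=f_x$ in the second.

By (i)--(iv), the quantities $X(e)\in\sE$, $p\in\sP$ and $K,A\in\sM$ are smooth functions of $z\in\sZ$. They and their derivatives are bounded on balls, uniformly in $T$. The two components of $\Psi$ are obtained from them and from $q$ by bilinear maps of norm at most $CT^{1/8}$, namely those of (v) and of Proposition~\ref{theorem:linear}. The chain rule completes the proof.
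\end{proof}

\begin{proof}[Proof of Lemma~\ref{theorem:system}]
By Proposition~\ref{theorem:linear}, $\norm{z_0}_{\sZ}\leqslant\rho$, where $\rho\geqslant1$ depends only on the given bound for the data. Choose $T$ so that $C_{2\rho}T^{1/8}\leqslant1/2$. By Lemma~\ref{theorem:psi}, $z\mapsto z_0+\Psi(z)$ maps the ball $\norm{z}_{\sZ}\leqslant2\rho$ into itself with Lipschitz constant $1/2$. Let $z=(e,q)$ be its fixed point.

The translations $\sigma_hf(t,x)=f(t,x+h)$ are isometries of $\sZ$, and they commute with $\Psi$ because the integral in \eqref{eq:A} starts at $-\infty$. Hence
\begin{equation}
(\operatorname{id}-\Psi)(\sigma_hz)=\sigma_hz_0,
\qquad
\norm{\sigma_hz-z}_{\sZ}\leqslant2\norm{\sigma_hz_0-z_0}_{\sZ}.
\label{eq:translate}
\end{equation}
By our assumptions, $h\mapsto(\sigma_he_0,\sigma_hq_0)$ is a $C^{k-3}$ curve in $W^{1,\infty}\times H^3$. By Proposition~\ref{theorem:linear}, $h\mapsto\sigma_hz_0$ is then a $C^{k-3}$ curve in $\sZ$.

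Since $\norm{\Psi'(z)}\leqslant1/2$, the inverse function theorem shows that $\operatorname{id}-\Psi$ is a smooth diffeomorphism from a neighborhood of $z$ onto a neighborhood of $z_0$. By \eqref{eq:translate}, for small $h$ the point $\sigma_hz$ lies in the first neighborhood, and it is the preimage of $\sigma_hz_0$. Thus $h\mapsto\sigma_hz\in\sZ$ is of class $C^{k-3}$ near $h=0$. Convergence in $\sZ$ implies convergence of distributions, so the $j$-th derivative of this curve at $h=0$ is $\partial_x^jz$. We conclude that $\partial_x^jz\in\sZ$ for $j\leqslant k-3$. In particular $q\in C(I;H^k)$ and $e_{xx}\in L^\infty(I\times\R)$.
\end{proof}

\section{Reconstruction of the Flow}
\label{section:existence}

We now show that the solution of Lemma~\ref{theorem:system} comes from a solution of \eqref{eq:pde} whenever its data come from a curve. Here and in the next section we use a consequence of dominated convergence: multiplication by a bounded continuous function of $(t,x)$ preserves $C(I;L^1)$ and $C(I;L^2)$.

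\begin{proof}[{\bf Proof of Existence}]
Let $u_0\in H^{k+1}(\R;TN)$ with $k\geqslant5$. Choose a unitary frame at $u_0(0)$, and let $e_0:\R\to P$ be its parallel transport along $u_0$. Put $q_0=e_0^{-1}u_{0x}$. Then
\begin{equation}
e_{0x}=X(e_0)(q_0,0),\qquad
\norm{q_0}_{H^l}=\norm{u_{0x}}_{H^l}\quad(l\leqslant k).
\label{eq:initial}
\end{equation}
Since $P$ is compact, the first identity and the Sobolev inequality show that $e_0$ has bounded derivatives up to order $k$, and that $\norm{e_0}_{W^{1,\infty}}\leqslant C(1+\norm{q_0}_{H^1})$. Let $(e,q)$ be the solution given by Lemma~\ref{theorem:system}. The time $T$ depends only on an upper bound for $\norm{u_{0x}}_{H^3}$.

First we check that $(e,q)$ is a classical solution. Since $q\in C(I;H^5)$, the functions $q$, $p$ and $p_x$ are bounded and continuous, and $A$ and $A_x$ are bounded. By the equation for $e$, the derivatives $e_t$ and $e_{tx}$ are bounded. So are $e_x$ and $e_{xx}$, and hence $e$ and $e_x$ are Lipschitz continuous on $I\times\R$. Now \eqref{eq:A} shows that $A$ and $A_x$ are continuous. Therefore \eqref{eq:system} holds at every point, and $e$ is regular.

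Next, fix $x$. The curve $e(\cdot,x)$ starts on $P$, and is an integral curve of the time-dependent vector field $X(\cdot)\bigl(p(t,x),A(t,x)\bigr)$. This field is Lipschitz on $\R^d$ and tangent to the compact submanifold $P$. By uniqueness for ordinary differential equations, $e$ takes its values in $P$. Put $u=\pi(e)$.

Finally, write $e_x=X(e)(r,B)$. From the identities \eqref{eq:structure} subtract $q_t+Aq=p_x$ and $A_x=\Omega(e)(q,p)$, respectively. This gives
$$
(r-q)_t=-A(r-q)+Bp,\qquad B_t=[B,A]-\Omega(e)(r-q,p).
$$
For each $x$ this is a linear homogeneous system of ordinary differential equations for $(r-q,B)$, with continuous coefficients. Its initial value is zero by \eqref{eq:initial}. Hence $r=q$ and $B=0$, and \eqref{eq:X} yields
$$
u_t=ep,\qquad u_x=eq,\qquad\nabla_xe=0.
$$
Consequently $\nabla_x^lu_x=e\,\partial_x^lq\in C(I;L^2)$ for $l\leqslant k$. By \eqref{eq:p}, the identity $u_t=ep$ is the equation \eqref{eq:pde}. Since $u(0)=\pi(e_0)=u_0$, the map $u$ is the required solution.
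\end{proof}

\section{Uniqueness}
\label{section:uniqueness}

It remains to show that every solution of \eqref{eq:pde}-\eqref{eq:data} lifts to a solution of \eqref{eq:fixed} in $\sZ$. The contraction estimate then gives uniqueness.

\begin{proof}[{\bf Proof of Uniqueness}]
Let $u\in C\bigl(I;H^6(\R;TN)\bigr)$ solve \eqref{eq:pde}-\eqref{eq:data}, and let $e_0$ and $q_0$ be as in Section~\ref{section:existence}. The derivatives $\partial_x^ju$ with $j\leqslant5$ are continuous by the Sobolev embedding, so $u$ is regular by \eqref{eq:pde}.

Define a frame $\tilde e(t,x)$ by parallel transport of $e_0(0)$, first along $u(\cdot,0)$ and then along each curve $u(t,\cdot)$. The coefficients and the initial value of the second transport equation are continuously differentiable in the parameter $t$. Hence $\tilde e:I\times\R\to P$ is regular. Write $u_x=\tilde e\tilde q$, $u_t=\tilde e\tilde p$ and $\nabla_t\tilde e=\tilde e\tilde A$. Since $\nabla_x\tilde e=0$, we have $\partial_x^l\tilde q=\tilde e^{-1}\nabla_x^lu_x$, and so $\tilde q\in C(I;H^5)$ and $\tilde p\in C(I;H^2)$. By \eqref{eq:structure},
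$$
\tilde A_x=\Omega(\tilde e)(\tilde q,\tilde p)\in C(I;L^1),\qquad\tilde A(t,0)=0.
$$
Thus $A_-(t)=\lim_{x\to-\infty}\tilde A(t,x)\in\un$ exists and is continuous in $t$.

Let $U(t)$ be the unitary matrix which solves $U'=-A_-U$ with $U(0)=\operatorname{id}$. Put $e=\tilde eU$ and $q=U^{-1}\tilde q$. Then $e$ is regular, $e(0)=e_0$, $\nabla_xe=0$, $u_x=eq$, and
$$
A=e^{-1}\nabla_te=U^{-1}(\tilde A-A_-)U\to0\qquad(x\to-\infty).
$$
As shown in Section~\ref{section:system}, $(e,q)$ therefore satisfies \eqref{eq:p}, \eqref{eq:A} and \eqref{eq:system}.

We check that $(e,q)\in\sZ$. The functions $e$ and $e_x=X(e)(q,0)$ are bounded, and so is $q_{xxxx}$, because $q\in C(I;H^5)$. Moreover $q_t=p_x-Aq\in C(I;L^2)$, and hence
$$
\sup_{t\in I}|q(t,\cdot)|\leqslant|q_0|+\int_I|q_t(t,\cdot)|\,dt\in L^2(\R).
$$
Thus $(e,q)\in\sZ$, and it solves \eqref{eq:fixed} by Duhamel's formula.

Now let $u^1$ and $u^2$ be two solutions with the initial curve $u_0$. Their lifts $z^1$ and $z^2$ solve \eqref{eq:fixed} with the same $z_0$, and lie in a ball of $\sZ$ of some radius $\rho$. Restriction to a shorter time interval does not increase their norms. By Lemma~\ref{theorem:psi}, on $I\cap[-T',T']$ we have
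$$
\norm{z^1-z^2}_{\sZ}\leqslant C_\rho(T')^{1/8}\norm{z^1-z^2}_{\sZ},
$$
so that $z^1=z^2$ there if $T'>0$ is small. Applying $\pi$, we see that $u^1=u^2$ near $t=0$. Since \eqref{eq:pde} is autonomous, the same argument shows that the set $\{t\in I: u^1(t)=u^2(t)\}$ is open in $I$. It is also closed, and hence it is all of $I$. This completes the proof of Theorem~\ref{theorem:main}.
\end{proof}

\end{document}
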